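\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Exit probability in the one-dimensional nonlinear $q$-voter model
beyond the mean field formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exit probability of the nonlinear $q$-voter model on a ring with
an initial density $\rho$ of up spins. For $q\ge3$ this quantity has been known
only from simulations and uncontrolled approximations. We prove that it has a
continuous thermodynamic limit, and that this limit equals $p^2+2\rho p(1-p)$,
where $p=\rho^{q-1}/[\rho^{q-1}+(1-\rho)^{q-1}]$, up to an error exponentially
small in $q$. It follows that the largest error of the mean field formula
$\rho^q/[\rho^q+(1-\rho)^q]$ is asymptotically $0.1119\ldots/q$. We also compute
exactly the first correction at low density and show that its coefficient is
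transcendental for every $q\ge3$. Hence neither the mean field formula, nor the
refinement of Timpanaro and Galam, nor any other algebraic expression with
algebraic coefficients is exact for any $q\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

In the linear voter model \cite{L1985} the mean magnetization is conserved, so
the probability that an opinion wins equals its initial density. This simple
answer is lost when persuasion requires a unanimous group, as in the Sznajd
model \cite{SWS2000} and the $q$-voter model \cite{CMP2009}. The probability of
winning, called the exit probability, has then been a matter of debate even in
one dimension \cite{LR2008,SSP2008,CP2011,GM2011}.

Przyby{\l}a, Sznajd-Weron and Tabiszewski \cite{PST2011} formulated the
$q$-voter model on a ring and proposed a mean field formula for its exit
probability. The formula matched their simulations for all the values of $q$
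that they tried, and they asked why it should be exact. On much larger rings
Timpanaro and Prado \cite{TP2014} saw small deviations for $q=3,4,5$. Timpanaro
and Galam \cite{TG2015} then found an approximation which removes most, but not
all, of the discrepancy. To our knowledge, none of these findings for $q\ge3$
has been proved, and neither has the existence of a thermodynamic limit.

The question we take up is therefore: ``Is there any simple exact formula for
$q\ge3$, and if not, why do simple formulas work so well?'' We show that no
algebraic formula with algebraic coefficients is exact for any $q\ge3$. We also
show that for large $q$ the outcome is decided, up to an exponentially small
error, by the nearest unanimous groups in the initial state. This gives a
formula with a proved error bound and determines the true accuracy of the mean
field formula.

\section{The $q$-voter model in one dimension}
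\label{model}

Let $q\ge2$. Spins $S_i=\pm$ are placed on a ring of $L\ge2q$ sites or on
$\mathbb Z$. Initially they are independent, with $\PP(S_i=+)=\rho\in(0,1)$.
Every panel of $q$ consecutive sites carries two Poisson clocks of rate one, one
for each side. When a clock rings and the panel is unanimous, the neighbor on
that side takes the state of the panel. Up to a change of time this is the
``random'' version with range $R=1$ of Ref.~\cite{PST2011}.

As in Refs.~\cite{TP2014,TG2015}, we describe the dynamics in terms of
\emph{runs}, the maximal intervals of equal spins.
\begin{itemize}
\item A run is \emph{active} if its length is at least $q$, and \emph{passive}
otherwise. An active run of length $q+k-1$ contains $k$ panels. It \emph{fires}
at rate one at each end, flipping the adjacent spin. There are no other flips.
\item The walls between runs step at rate at most one in each direction and
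annihilate in pairs. Runs never split. A passive run can only shrink, or be
absorbed by an active run of its own sign.
\item No new active run ever appears. Active runs are lost by merging or by a
\emph{kill}, in which a run of length exactly $q$ is hit by an adjacent active
run. A kill leaves a passive \emph{remnant} of length $q-1$.
\item A \emph{gap} is the interval, possibly empty, between two consecutive
active runs. Its \emph{type} is the pair of their signs. A firing into a
nonempty gap removes between $1$ and $q$ sites from it. A kill adds $q-1$ sites
to the gap on the far side of the killed run. Nonempty gaps neither merge nor
split.
\end{itemize}
Unless the ring is mentioned, we work on $\mathbb Z$. A density is an expected
number per site, and counting relations between densities follow from
translation invariance. The positive constants $c,C$ depend only on $q$ and may
change from line to line. Three estimates will be used repeatedly.

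\emph{Locality.} If $t\le c\ell$ then, outside an event of probability
$Ce^{-c\ell}$, the evolution in $[-\ell/2,\ell/2]$ up to time $t$ does not
depend on the spins and clocks outside $[-\ell,\ell]$. This is the standard
bound on the speed of propagation in a finite range system \cite{L1985}.

\emph{Kills.} As long as a gap is nonempty, the active run on its right cannot
be hit from the left. The number $k$ of panels in this run increases at rate at
least $2$ and decreases by one at rate at most $1$. Thus $2^{-k}$ is a
supermartingale, and the run is killed before the gap empties with probability
at most $1/2$. By the strong Markov property, the number $G$ of kills on one
side of a gap, counted from any stopping time until the gap empties, satisfies
\begin{equation}
\PP(G\ge j)\le2^{-j},\qquad\langle G\rangle\le1. \label{kills}
\end{equation}

\emph{Passive runs.} Let the left end of a passive run be at distance $n$ from
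the first active run on its right. After at most $n+(q-1)G$ firings into the gap
from the right, the run has been erased or absorbed. These firings occur at rate
one. By (\ref{kills}) and the Poisson tail bound, the run survives for a time
$t$ with probability at most $Ce^{-ct}$ if $n\le t/4$. The same holds with left
and right exchanged. For a remnant $n=q-1$ on the side of its killer. In the
initial state $n$ has an exponential tail uniformly in $\rho$, because
$\rho^q+(1-\rho)^q\ge2^{1-q}$. Therefore
\begin{equation}
\PP(\text{an initial passive run, or a remnant, survives for a time }t)
\le Ce^{-ct}. \label{life}
\end{equation}

\section{Exit Probability}

Let $E_{q,L}(\rho)$ be the probability that the ring ends with all spins $+$.
The formula proposed in Ref.~\cite{PST2011} is
\begin{equation}
M_q(\rho)=\frac{\rho^q}{\rho^q+(1-\rho)^q}. \label{MF}
\end{equation}
For $q=2$ it had been obtained from the Kirkwood approximation
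\cite{LR2008,SSP2008}. Galam and Martins \cite{GM2011} suggested that its smooth
shape might be a finite size effect which hides a step function. Timpanaro and
Prado \cite{TP2014} argued against this, using bounds that rest on additional
hypotheses.

The approximation of Timpanaro and Galam \cite{TG2015} assumes that active runs
first consume all passive ones and only afterwards compete with each other. A
similar picture with two stages appears in Ref.~\cite{CP2011}. It leads to a
long rational function of $\rho$ with integer coefficients. Put
$\mu=\min(\rho,1-\rho)$. If terms of order $q\mu^{q-1}$ are dropped, that
function reduces to
\begin{equation}
\widetilde E_q(\rho)=p^2+2\rho\,p(1-p),\qquad
p=\frac{\rho^{q-1}}{\rho^{q-1}+(1-\rho)^{q-1}}. \label{tilde}
\end{equation}

We prove the following three statements.
\begin{enumerate}
\item For every $q\ge2$ there is a continuous function $E_q$ such that
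\begin{equation}
\sup_\rho|E_{q,L}(\rho)-E_q(\rho)|\le CL^{-1/2},\qquad
\rho^q\le E_q(\rho)\le1-(1-\rho)^q. \label{R1}
\end{equation}
\item For all $q\ge2$ and all $\rho$,
\begin{equation}
|E_q(\rho)-\widetilde E_q(\rho)|\le56\,q^2\mu^{q-1}. \label{R2}
\end{equation}
Consequently, as $q\to\infty$,
\begin{equation}
q\sup_\rho|E_q-M_q|\to\max_{z>0}\frac{z}{4\cosh^2z}=0.1119\ldots,\qquad
\frac{E_q(\rho)}{M_q(\rho)}\to2(1-\rho)\quad(\rho<\tfrac12\text{ fixed}).
\label{R2b}
\end{equation}
\item For every $q\ge2$, as $\rho\to0$,
\begin{equation}
E_q(\rho)=\rho^q+c_q\rho^{q+1}+O\big(\rho^{q+2}\log^4(1/\rho)\big), \label{R3}
\end{equation}
with $c_q$ given by Eq.~(\ref{cq}). For every $q\ge3$ the number $c_q$ is
transcendental and $q<c_q<2(q-1)$. In particular,
\begin{equation}
c_3=3+\frac{\sqrt3}{2}-\frac{5(2-\sqrt3)}{\pi}\,\mathbf E=3.418\ldots
\label{c3}
\end{equation}
\end{enumerate}
Here and below $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals
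with squared modulus $24/25$. For $q\ge3$ the coefficient of $\rho^{q+1}$ is $q$
in Eq.~(\ref{MF}) and $2(q-1)$ in the formula of Ref.~\cite{TG2015}. The true
value thus lies strictly between the two predictions.

\subsection{Thermodynamic limit}

We write $\PP(+^q-^d+)$, and so on, for the probability of a pattern at a given
place at time $t$. Let $n_\pm(t)=\PP(\pm^q)$. Using reflection symmetry, a $+$
panel is created at rate $2\sum_{j=0}^{q-1}\PP(+^q-+^j)$ and destroyed at rate
$2\PP(+^q-^q)$. Subtracting the loss from the term $j=0$ gives
\begin{equation}
\frac{dn_+}{dt}=2\sum_{d=1}^{q-1}\big[\PP(+^q-^d+)+\PP(+^q-+^d)\big]\ge0.
\label{drift}
\end{equation}
The right side is the rate at which $+$ panels are created by firings into
passive runs. The same equation holds with the signs exchanged, and also on the
ring. We define $E_q=\lim_{t\to\infty}n_+(t)$.

Let $a_\pm(t)$ be the densities of active runs, which do not increase. Let
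$r_k(t)$ be the density of $+$ runs with exactly $k\ge1$ panels. For $n=q+k$,
the pattern $+^n$ is created at rate at least $2\PP(-+^{n-1})$ and destroyed at
rate at most $2\PP(-+^n)$. Hence $d\PP(+^n)/dt\ge2r_k$, and
$\int_0^\infty r_k\,dt\le E_q/2$. Moreover $\sum_kkr_k\le n_+\le E_q$. Treating
$k\le m$ and $k>m$ separately, we get
\[
t\,a_+(t)\le\int_0^ta_+(t')\,dt'\le\frac{mE_q}{2}+\frac{tE_q}{m}.
\]
The choice $m=\lceil\sqrt t\,\rceil$ yields $a_+(t)\le2E_q/\sqrt t$ for $t\ge1$.

A $+$ run present at time $t$ either descends from a run that was active at time
$t/2$, or has been passive throughout $[t/2,t]$. Remnants have total density at
most one. By (\ref{life}), the density $w(t)$ of walls therefore obeys
\begin{equation}
w(t)\le2a_+(t/2)+Ce^{-ct}\le CE_q\,t^{-1/2}+Ce^{-ct},\qquad t\ge2.
\label{walls}
\end{equation}
A panel that is not unanimous contains a wall, and $E_q\le1-n_-(t)$ by
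monotonicity. Thus
\begin{equation}
0\le E_q-n_+(t)\le1-n_+(t)-n_-(t)\le(q-1)w(t). \label{sandwich}
\end{equation}

On the ring, any state with a unanimous panel can reach consensus. The process
therefore ends in consensus or in a state with no unanimous panel, and
(\ref{drift}) gives $n_+^{(L)}(t)\le E_{q,L}\le1-n_-^{(L)}(t)$. For $t=cL$,
locality makes $n_\pm^{(L)}(t)-n_\pm(t)$ exponentially small in $L$. Together
with (\ref{walls}) and (\ref{sandwich}) this proves the first bound in
(\ref{R1}). The second is $n_+(0)\le E_q\le1-n_-(0)$. Since $E_q$ is a uniform
limit of the polynomials $E_{q,L}$, it is continuous.

\subsection{Large panels}

Ref.~\cite{TG2015} uses the fact that a gap between active runs of opposite
signs produces no net magnetization. We turn this observation into an exact
identity and bound the terms neglected there.

We have $d\PP(S_0=+)/dt=2(a_+-a_-)$. Assign to each active $+$ run the gap on
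its right, and to each active $-$ run the gap on its left. Gaps of type $(+,-)$
cancel, so $a_+-a_-$ is the density of $(+,+)$ gaps minus that of $(-,-)$ gaps.
Each such gap is nonempty and receives firings at rate two. Since
$\PP(S_0=+)\to E_q$ by (\ref{walls}) and (\ref{sandwich}),
\begin{equation}
E_q=\rho+F_+-F_-, \label{F}
\end{equation}
where $F_\pm$ is the mean number of times the origin is flipped while it lies in
a gap of type $(\pm,\pm)$.

The origin is flipped at most once during each stay in a gap. Stays that begin
after time zero are caused by kills, so their mean number is $(q-1)\kappa$,
where $\kappa$ is the total density of kills. Call an initial nonempty gap
\emph{disturbed} if one of its bounding runs is killed before it empties. Let
$\delta$ be the probability that the origin starts in a disturbed gap. An
undisturbed gap keeps its type. If the type is $(+,+)$, exactly its $-$ spins
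are flipped, and symmetrically for $(-,-)$. It follows that
\begin{equation}
|E_q-\Phi|\le2\delta+(q-1)\kappa, \label{Phi}
\end{equation}
where, in terms of the initial state,
\[
\Phi=\rho+\PP(S_0=-,\ 0\text{ is in a }(+,+)\text{ gap})
-\PP(S_0=+,\ 0\text{ is in a }(-,-)\text{ gap}).
\]

\emph{The value of $\Phi$.} Put $u=\rho^{q-1}$, $v=(1-\rho)^{q-1}$ and
$Z=u+v-uv$. Note that $uv/Z\le\min(u,v)=\mu^{q-1}$. Let $A_\pm$ be the
probability that an independent sequence which starts with $\pm$ has a first
unanimous panel of that same sign. Conditioning on whether the first two runs
are active gives $A_+=u+(1-u)(1-v)A_+$. Hence $A_+=u/Z$, and likewise $A_-=v/Z$.
Therefore
\[
\Phi=\rho+(1-\rho)\pi_-A_+^2-\rho\,\pi_+A_-^2,
\]
where $\pi_\pm$ is the probability that the run of the origin is passive, given
$S_0=\pm$. We have $1-\pi_-\le qv$, so $(1-\pi_-)A_+^2\le q\mu^{q-1}$. Also
$p=A_+[1-uv/(u+v)]$, so $0\le A_+^2-p^2\le2\mu^{q-1}$. Thus
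$|\pi_-A_+^2-p^2|\le q\mu^{q-1}$, and the same bound holds for
$|\pi_+A_-^2-(1-p)^2|$. Since $\widetilde E_q=\rho+(1-\rho)p^2-\rho(1-p)^2$,
\begin{equation}
|\Phi-\widetilde E_q|\le q\mu^{q-1}. \label{Phi2}
\end{equation}

\emph{The bound on $\kappa$.} A kill either enlarges a nonempty gap or opens an
empty one. In the second case it deletes the middle term of $+,-,+$ or $-,+,-$
from the sequence of signs of the active runs, and so removes two sign changes.
The number of sign changes never increases, and its initial density is at most
$2\min(a_+(0),a_-(0))\le2\mu^q$. Opening kills therefore have density at most
$\mu^q$. Disturbed initial gaps have density at most $\delta$. By (\ref{kills}),
after its first kill a gap receives on average at most two more. Hence
\begin{equation}
\kappa\le3(\mu^q+\delta). \label{kappa}
\end{equation}

\emph{The bound on $\delta$.} Suppose that the origin starts in a gap, that the
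run bounding it on the right is $+$, and that the first panel of this run is
$[b,b+q-1]$. The spins beyond this panel are independent of these conditions.
Let $Y_t$ be the left end of the first active $-$ run to the right of the
bounding run. For each $n\ge0$ the conditional probability of $Y_0=b+q+n$ is at
most $(1-\rho)^q$.

Let $J_t$ count the leftward firings of the run that currently defines $Y_t$.
They occur at rate one, each lowers $Y_t$ by at most $q$, and nothing else
lowers $Y_t$. While the gap is nonempty, the left end of the bounding run stays
at or to the left of $b$. A kill therefore requires $Y_t\le b+q$, and hence
$J_t\ge n/q$. The number $k$ of panels in the bounding run increases at rate at
least two, and can decrease only at a jump of $J$. So $(3/4)^k(9/8)^J$ is a
supermartingale, because its relative drift is at most
\[
2\left(\tfrac34-1\right)+\left(\tfrac43\cdot\tfrac98-1\right)=0.
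\]
Given $n$, the run is thus killed before the gap empties with probability at
most $(8/9)^{n/q}$. The sum of this bound over $n$ is at most $9q$.

The first unanimous panel to the right of the origin has sign $\pm$ with
probability at most $A_\pm$. Adding both signs and both sides, we obtain
\begin{equation}
\delta\le18q\,[A_+(1-\rho)^q+A_-\rho^q]=18q\,\frac{uv}{Z}\le18q\mu^{q-1}.
\label{delta}
\end{equation}
Equations (\ref{Phi})--(\ref{delta}) give
$|E_q-\widetilde E_q|\le(54q^2+\frac52q)\mu^{q-1}$, which implies (\ref{R2}).

To compare with the mean field formula, set $m=2\rho-1$ and
$m'=2p-1=\tanh[(q-1)\,\mathrm{artanh}\,m]$. From
$M_q=p\rho/[p\rho+(1-p)(1-\rho)]$ one finds
\[
\widetilde E_q-M_q=-\frac{m(1-m'^2)}{4}\,\frac{1-mm'}{1+mm'}.
\]
The modulus of this expression is at most $|m|/(4\cosh^2[(q-1)m])$, with
asymptotic equality when $m=z/q$. This proves the first limit in (\ref{R2b}).
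For fixed $\rho<1/2$ we have $p\to0$, so $\widetilde E_q\sim2\rho p$ and
$M_q\sim\rho p/(1-\rho)$. The error in (\ref{R2}) is $o(M_q)$, and the second
limit follows.

\subsection{Low density}

Fix $q$. Let $t_0=C_0\log(1/\rho)$ and $\ell=C_1t_0$. We take the constants so
large that all errors exponentially small in $t_0$ or $\ell$ are $O(\rho^{3q})$,
and we call such errors negligible.

\emph{Times before $t_0$.} To evaluate (\ref{drift}) at the origin we may, by
locality, set all initial spins outside $[-\ell,\ell]$ to $-$. If the $+$ spins
contain no panel, or form a single run, the patterns in (\ref{drift}) never
occur. States with a $+$ panel and at least $q+2$ spins $+$ have total
probability $O(\rho^{q+2}\ell^3)$. There remain $O(\ell^2)$ states made of a
block $+^q$ and one isolated $+$, each of probability
$\rho^{q+1}[1+O(\rho\ell)]$. Only those with the isolated spin on the right
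contribute.

Consider, then, a block with $k$ panels, separated by $d$ spins $-$ from a
single $+$ on its right, in a sea of $-$. The transitions are
\begin{equation}
\begin{array}{ll}
(k,d)\to(k\pm1,d) & \text{at rate $1$ each},\\
(k,d)\to(k+1,d-1) & \text{at rate $1$},\\
(k,d)\to(k-1,d+1) & \text{at rate }\mathbf 1_{d\ge q},\\
\text{the single spin flips} & \text{at rate }1+\mathbf 1_{d\ge q}.
\end{array} \label{chain}
\end{equation}
We stop this chain when $k=0$, when $d=0$, or when the single spin flips. Let
$W(k,d)$ be the mean of $\int(\mathbf 1_{d_t<q}+\mathbf 1_{d_t=1})\,dt$ up to
that time.

The single spin never moves, and it is hit from the right at rate one. A state
with initial separation $d$ therefore contributes at most
$Ce^{-t}\,\PP(\mathrm{Poisson}(t)\ge d-q)$ at time $t$. Extending the sum to all
positions in $\mathbb Z$, and the time integral to infinity, thus causes a
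negligible error. By translation invariance,
\begin{equation}
n_+(t_0)=\rho^q+c_q\rho^{q+1}+O(\rho^{q+2}\ell^4),\qquad
c_q=2\sum_{d\ge1}W(1,d). \label{early}
\end{equation}

\emph{Times after $t_0$.} Since $a_+\le\rho^q$, Eqs.~(\ref{walls}),
(\ref{sandwich}) and (\ref{early}) show that $E_q=O(\rho^q)$. Inserting this
back into (\ref{walls}) gives
\begin{equation}
w(t)\le C\rho^qt^{-1/2}+Ce^{-ct}. \label{walls2}
\end{equation}
For $T=\rho^{-2q}$ we obtain $E_q-n_+(T)=O(\rho^{2q})$.

It remains to treat the interval $[t_0,T]$. A firing into a passive run creates
at most $q$ panels. Two walls that enclose a passive run can only move inwards,
so each such pair allows at most $q-1$ firings. Hence
\[
n_+(T)-n_+(t_0)\le q^2\sum_{r\ge1}h_r,
\]
where $h_r$ is the probability that walls start on the bonds $0$ and $r$ and
enclose a passive $-$ run at some time in $[t_0,T]$.

Let $r\ge\ell$, and put $t_r=c'r$ with a small constant $c'$. Except with
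probability $Ce^{-cr}$, neither wall travels a distance $r/8$ before time $t_r$.
The event then requires that $t_r\le T$ and that both walls survive until $t_r$.
Each of the two bonds carries such a surviving wall with probability $w(t_r)$.
By locality these events are independent up to an error $Ce^{-cr}$. Thus
\[
h_r\le w(t_r)^2\,\mathbf 1_{t_r\le T}+Ce^{-cr},
\]
and (\ref{walls2}) gives $\sum_{r\ge\ell}h_r=O(\rho^{2q}\log(1/\rho))$.

Let $r<\ell$. Up to a negligible event, the survival of both walls until $t_0$
implies that $[-2\ell,2\ell]$ meets two different $+$ runs at that time. By
locality we may set the initial spins outside $[-4\ell,4\ell]$ to $-$. Since
runs do not split, there are two possibilities. Either there were two active $+$
runs initially, which has probability $O(\rho^{2q}\ell^2)$, or an initial
passive run has survived until $t_0$. The latter is negligible by (\ref{life}).
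That estimate still applies, because the truncation increases the distance to
the next panel by at most $q$. Hence $\sum_{r<\ell}h_r=O(\rho^{2q}\ell^3)$.
As $2q\ge q+2$, Eq.~(\ref{R3}) is proved.

\subsection{The coefficient $c_q$}

We first solve the chain (\ref{chain}) for $d<q$. Write $W(k,d)=1-U_d(k)$.
Conditioning on the first step gives
\[
4U_d(k)=U_d(k-1)+U_d(k+1)+U_{d-1}(k+1),\qquad U_d(0)=1,\quad U_0\equiv0.
\]
The bounded solution is unique, and substitution shows that it is given by
\begin{equation}
\sum_{d\ge1}U_d(k)z^{d-1}=\frac{\xi(z)^k}{1-z},\qquad
\xi(z)=\frac1{2+\sqrt{3-z}},\qquad \xi+\frac1\xi=4-z\xi. \label{xi}
\end{equation}
The Taylor coefficients of $\xi$ are positive and belong to
$\mathbb Q(\sqrt3)$. Put $s=\xi(0)=2-\sqrt3$ and $s_*=\xi(1)=1-1/\sqrt2$. Then
$U_1(k)=s^k$ and $0<U_d(k)\le s_*^k$.

For $d\ge q$ use the coordinates $y=d-q+1$ and $x=y+k$. The chain becomes a
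simple random walk in the wedge $x>y\ge1$, with rate one in each direction. It
is stopped at rate two, and also on the diagonal. A step from $(x,1)$ to $(x,0)$
leads to the state $k=x$, $d=q-1$. Let $g(x,y)$ be the mean time spent at
$(x,y)$, summed over all starting points $(y_0+1,y_0)$ with $y_0\ge1$. Set
$b_x=g(x,1)$ for $x\ge2$, and $b_1=1$ to account for the start at $d=q-1$. Then
\begin{equation}
\frac{c_q}{2}=\sum_{d=1}^{q-2}[1-U_d(1)]+\sum_{x\ge1}b_x[1-U_{q-1}(x)].
\label{csum}
\end{equation}

We find $b_x$ by the kernel method \cite{FIM1999}. Comparison with the walk
without boundaries gives $\sum_k\sup_yg(y+k,y)\le1/2$. The series below
therefore converge for $|X|,|Y|\le1$ and $|XY|<1$. In the wedge, $6g(x,y)$
equals $\mathbf 1_{x=y+1}$ plus the sum of $g$ over the four neighbors, with
$g=0$ outside. Hence
\[
\Big(6-X-\frac1X-Y-\frac1Y\Big)\sum_{x>y\ge1}g(x,y)X^xY^y
=\frac{X^2Y}{1-XY}-B(X)-H(XY),
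\]
where $B(X)=\sum_{x\ge2}b_xX^x$ and $H$ collects the terms on the diagonal.
Choose $X,Y$ so that the first factor vanishes, and subtract the same equation
with $X$ and $Y$ exchanged. This eliminates $H$:
\begin{equation}
B(X)-B(Y)=\frac{XY(X-Y)}{1-XY}. \label{kernel}
\end{equation}
For $X=1$, $Y=s$ we get $B(1)-B(s)=s$, that is, $\sum_{x\ge1}b_x(1-s^x)=1$.

Next take $X=e^{i\theta}$ and $\tau=3-2\cos\theta$, with $Y\in(0,1)$ defined by
$Y+1/Y=3+\tau$. The imaginary part of (\ref{kernel}) gives
\[
\sum_{x\ge1}b_x\sin x\theta=\sin\theta\,\frac{\sqrt{(\tau+1)(\tau+5)}}{2\tau}.
\]
For $|\xi|<1$ we have
$\sum_x\xi^x\sin x\theta=\sin\theta/(\xi+1/\xi-2\cos\theta)$. Parseval's
identity and (\ref{xi}) then yield, for small $z$,
\[
\sum_{x\ge1}b_x\xi(z)^x=\frac1{4\pi}\int_1^5
\frac{\Delta(\tau)\,d\tau}{\tau\,[1+\tau-z\xi(z)]},\qquad
\Delta(\tau)=\sqrt{(\tau^2-1)(25-\tau^2)}.
\]
We expand in powers of $z\xi$, divide by $1-z$ and take the coefficient of
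$z^{q-2}$. The term of order zero is $\sum_xb_xs^x$. Equation (\ref{csum})
becomes
\begin{equation}
c_q=2+2\sum_{d=1}^{q-2}[1-U_d(1)]
-\frac1{2\pi}\int_1^5\Psi(\tau)\Delta(\tau)\frac{d\tau}{\tau}, \label{cq}
\end{equation}
where
\[
\Psi(\tau)=\sum_{j=1}^{q-2}\frac{\gamma_j}{(1+\tau)^{j+1}},\qquad
\gamma_j=[z^{q-2}]\,\frac{(z\xi(z))^j}{1-z}.
\]

For $q=2$ this gives $c_2=2$, in agreement with (\ref{MF}). For $q\ge3$ it gives
$c_q<2(q-1)$. The first holding time of the walk started at $(2,1)$ shows that
$b_2\ge1/6$. From (\ref{csum}) we therefore get
\[
c_q\ge\sqrt2\,(q-1)+\tfrac13(1-s_*^2)>\sqrt2\,(q-1)+0.3>q\qquad(q\ge3).
\]

\subsection{Absence of an algebraic formula}

We use a theorem of Chudnovsky \cite{C1984,W2008}: for an algebraic modulus in
$(0,1)$, the numbers $\mathbf K/\pi$ and $\mathbf E/\pi$ are algebraically
independent.

Let $q\ge3$. Write the integral in (\ref{cq}) as half the integral over a narrow
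loop around the cut $[1,5]$. Split $\Psi=\Psi_e+\Psi_o$ into its even and odd
parts.

In the even part substitute $\zeta=\tau^2$. The integrand becomes
$\sqrt{(\zeta-1)(25-\zeta)}$ times a rational function with algebraic
coefficients. Taking the residues at $0$ and $\infty$ shows that this part is
$\pi$ times an algebraic number.

For the odd part put $\epsilon=\tau^2-1$, so that
$\Delta^2=\epsilon(24-\epsilon)$. Since $\Psi_o=O(\tau^{-3})$ at infinity,
$\Psi_o\Delta^2/\tau$ is a polynomial in $1/\epsilon$. Differentiation shows
that $\Delta\,(\tau\Delta\epsilon^{-n})'$ equals $24(1-2n)\epsilon^{-n}$ plus an
integer combination of $\epsilon^{1-n}$ and $\epsilon^{2-n}$. Removing the poles
one at a time, we obtain
\begin{equation}
\frac{\Psi_o\Delta}{\tau}=\frac{\alpha+\beta\tau^2}{\Delta}+(f\Delta)',\qquad
f(\tau)=\sum_{n\ge1}f_n\,\tau\epsilon^{-n}, \label{reduce}
\end{equation}
where the sum is finite and $\alpha,\beta$ are algebraic. The derivative
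integrates to zero around the loop. The odd part thus equals
$\alpha\mathbf K/5+5\beta\mathbf E$. By Chudnovsky's theorem, $c_q$ is
transcendental unless $\alpha=\beta=0$.

Suppose that $\alpha=\beta=0$. For $\tau>5$, Eq.~(\ref{reduce}) reads
$\Psi_o\widehat\Delta/\tau=(f\widehat\Delta)'$, where
$\widehat\Delta=\sqrt{(\tau^2-1)(\tau^2-25)}$. The left side is $O(\tau^{-2})$,
which forces $f_1=0$. Then $f\widehat\Delta$ vanishes both at $5$ and at
infinity, so
\begin{equation}
\int_5^\infty\Psi_o\widehat\Delta\,\frac{d\tau}{\tau}=0. \label{zero}
\end{equation}
On the other hand,
\[
-2\Psi_o(\tau)=\sum_j\gamma_j\big[(1-\tau)^{-j-1}-(1+\tau)^{-j-1}\big].
\]
Here $\gamma_1\ge s>0$ and $0\le\gamma_{j+1}\le s_*\gamma_j$, because the
coefficients of $\xi$ are positive and sum to $s_*$. For $\tau\ge5$ the terms
with odd $j$ are positive, and the first of them is
$4\gamma_1\tau/(\tau^2-1)^2\ge2\gamma_1(\tau-1)^{-3}$. The terms with even $j$
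have total modulus at most
\[
\frac{2s_*}{1-s_*^2/16}\,\frac{\gamma_1}{(\tau-1)^3}<\frac{\gamma_1}{(\tau-1)^3}.
\]
Hence $\Psi_o<0$ on $[5,\infty)$, which contradicts (\ref{zero}). This proves
that $c_q$ is transcendental.

For $q=3$ we have $\Psi=s/(1+\tau)^2$. The even part of the integral is
$-3\pi s$. The identity $\Delta(\tau\Delta/\epsilon)'=-\epsilon-24/\epsilon$
gives $\alpha=0$ and $\beta=2s$, so the odd part is $10s\mathbf E$. With
$U_1(1)=s$, Eq.~(\ref{cq}) reduces to (\ref{c3}).

Finally, suppose that $Q(\rho,E_q(\rho))=0$ for all small $\rho>0$, where $Q$ is
a nonzero polynomial with algebraic coefficients. Write
$Q(\rho,\rho^q+\rho^{q+1}\eta)=\rho^NQ_1(\rho,\eta)$ with
$Q_1(0,\cdot)\not\equiv0$. Letting $\rho\to0$ and using (\ref{R3}), we find
$Q_1(0,c_q)=0$. This is impossible for $q\ge3$.

\section{Summary}

The exit probability of the one-dimensional $q$-voter model has a continuous
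thermodynamic limit, so its smooth shape is not a finite size effect. The
formula of Ref.~\cite{PST2011} is not exact for any $q\ge3$, and neither is that
of Ref.~\cite{TG2015}. The transcendental coefficient $c_q$ also rules out every
other closure scheme whose result is an algebraic function of $\rho$ with
algebraic coefficients.

The success of the simple formulas has an explanation for large $q$. The outcome
is then fixed by the types of the initial gaps, and the approximation of
Timpanaro and Galam is accurate up to $O(q^22^{-q})$. The mean field curve
happens to lie within about $0.112/q$ of the true one, although it
underestimates the chance of a minority by a factor that tends to $2(1-\rho)$.

Our proofs concern the random version with $R=1$. The constant in (\ref{R2}) has
not been optimized, and that bound is not informative near $\rho=1/2$ for small
$q$. For $q=2$ the expansion (\ref{R3}) is consistent with the Kirkwood formula,
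and we claim nothing more about the exactness of that formula.

\end{document}
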